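\documentclass{amsart}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Itgr}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gf}{\mathfrak{g}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Cwikel estimates for stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Cwikel-type estimates of McDonald, Sukochev and Zanin for sub-Laplacians on stratified Lie groups. Its only input from subelliptic analysis is that the heat kernel is a dilated Schwartz function. The proof also gives endpoint estimates, and leads to a short derivation of the corresponding spectral asymptotics.
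\end{abstract}

\maketitle

\section{Introduction}
A pointwise multiplier $M_f$ and a Fourier multiplier $g(-i\nabla)$ on $L_2(\Rl^d)$ are not compact unless they vanish, but the product-convolution operator
\[
    M_fg(-i\nabla)
\]
often is. Conditions for it to lie in the weak Schatten ideal $\Lc_{p,\infty}$ go back to Cwikel \cite{Cwikel} for $p>2$ and to Birman and Solomyak \cite{BS77} for $p<2.$ In the second range, $f$ is measured by the $\ell_p$-sum of its local norms.

Now let $G$ be a stratified Lie group with Lie algebra $\gf=\bigoplus_{k\geq1}\gf_k.$ Its homogeneous dimension, and the sub-Laplacian attached to a basis $X_1,\ldots,X_m$ of $\gf_1,$ are
\[
    Q=d_{\hom}=\sum_{k\geq1}k\dim(\gf_k),\qquad \Delta=\sum_{k=1}^mX_k^2.
\]
Functions of $\Delta$ take the place of Fourier multipliers. We give a new proof of the main result of McDonald, Sukochev and Zanin \cite[Theorem 1.1]{MSZ}, in the following slightly stronger form. The notation is explained in Section \ref{notation_section}.

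\begin{theorem}\label{main}
Let $G$ be a stratified Lie group with homogeneous dimension $Q$ and sub-Laplacian $\Delta.$
\begin{enumerate}[{\rm (i)}]
\item\label{ma} If $2<p<\infty,$ then
\[ \|M_f(-\Delta)^{-\frac{Q}{2p}}\|_{p,\infty}\leq c_p\|f\|_{L_p}. \]
\item\label{mb} If $0<p<2$ and $q\geq2,$ then
\[ \|M_f(1-\Delta)^{-\frac{Q}{2p}}\|_{p,\infty}\leq c_{p,q}\|f\|_{\ell_p(L_q)}. \]
\item\label{mc} If $p=2$ and $q>2,$ then
\[ \|M_f(1-\Delta)^{-\frac{Q}{4}}\|_{2,\infty}\leq c_q\|f\|_{\ell_2(L_q)}\leq c_q'\|f\|_{\ell_{2,\log}(L_q)}. \]
\end{enumerate}
\end{theorem}

In \cite{MSZ}, part \eqref{mb} requires $q>2$ and part \eqref{mc} is stated with the $\ell_{2,\log}(L_q)$-norm. Liu, McDonald, Sukochev and Zanin \cite[Appendix B]{LMSZ} have since adapted that proof to graded groups and removed the logarithm. Our argument also allows $L_q$ in \eqref{mc} to be replaced by an Orlicz space, see Remark \ref{orlicz}. Euclidean estimates of that kind are due to Solomyak \cite{Solomyak} and to Sukochev and Zanin \cite{SZ}, and the possibility of an Orlicz condition on non-abelian groups is raised in the introduction of \cite{LMSZ}.

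The proof in \cite{MSZ} obtains \eqref{ma} from the abstract Cwikel theorem of \cite{LSZ}, applied in the group von Neumann algebra, together with Christ's Plancherel formula. For $p\leq2$ it goes on to use Folland's description of Sobolev spaces and complex interpolation in weak Schatten ideals. The local estimates are then summed by majorisation when $p<2,$ and by a logarithmic triangle inequality when $p=2.$

None of these tools is needed here, and all three parts come from one decomposition. Write the operator as $M_fD^{-1},$ divide $G$ into cells of unit size, and let $a_\gamma$ be the $L_q$-norm of $f$ on the cell containing $x.$ We cut the operator according to the position $x$ and the dyadic size $2^j$ of $D$:
\begin{itemize}
\item the part where $2^j\leq a_\gamma$ belongs to $\Lc_r$ for some $r<p;$
\item the part where $a_\gamma<2^j<|f(x)|$ is Hilbert--Schmidt;
\item the remaining part has norm at most $2.$
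\end{itemize}
Each bound amounts to summing a geometric series. For $p>2$ one takes $a_\gamma=0,$ and the first part is absent. The complete proof occupies Sections \ref{heat_section} and \ref{cwikel_section}.

The ingredients have the following origins. Splitting into a bounded and a Hilbert--Schmidt operator is Cwikel's idea \cite{Cwikel}, and our treatment of the bounded part is a discrete version of the argument of Hundertmark, Kunstmann, Ried and Vugalter \cite{HKRV}. Thus for $p>2$ we are only transferring a known proof to $G;$ see also \cite{Frank} for another short approach to that range. Liu and Zhang \cite{LZ} recently treated $p=2$ on classical and quantum tori by adding a third term, of finite rank, in an argument based on an orthonormal basis of unitaries. On $G$ there is no such basis and the spectrum of $\Delta$ is continuous. What we add is a frequency cut-off chosen separately on each cell, with an $\Lc_r$-bound in place of the rank bound. This handles all $p\leq2$ and the summation over cells in a single step. The $\Lc_r$-bound comes from the familiar device of inserting weights between factors of a semigroup, cf. \cite[Section B.9]{Simon82}.

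The same estimates also give the spectral asymptotics. Below, $h$ is the convolution kernel of $e^{\Delta},$ and $1$ is the identity of $G.$

\begin{theorem}\label{asymptotic}
Suppose that $p>2$ and $f\in L_p(G),$ or that $p,q$ are as in Theorem \ref{main}.\eqref{mb} or \eqref{mc} and $f\in\ell_p(L_q)(G).$ Then
\[
    \lim_{t\to\infty}t\mu\big(t,M_f(1-\Delta)^{-\frac{Q}{2p}}\big)^p=c_G\int_G|f|^p,\qquad c_G=\frac{h(1)}{\Gamma(\frac Q2+1)}.
\]
For $p>2,$ the formula remains true with $-\Delta$ in place of $1-\Delta.$
\end{theorem}

Since $\mu(T^*T)=\mu(T)^2,$ replacing $(f,p)$ by $(f^{1/2},2p)$ recovers \cite[Theorem 1.4]{MSZ}, without the assumption that the order is an integer. That assumption was already removed in \cite{LMSZ}, for a much wider class of operators. Our proof follows the moment method for Szeg\H{o}'s limit theorem \cite{GS}, and avoids the double operator integrals, zeta functions and Tauberian theorem used in \cite{MSZ}.

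\section{Notations and conventions}\label{notation_section}
The group $G$ is identified with $\gf$ by the exponential map, so that Lebesgue measure is a bi-invariant Haar measure. The dilation $\delta_s$ multiplies $\gf_k$ by $s^k$ and has Jacobian $s^Q.$ For $x=\sum_kx_k$ with $x_k\in\gf_k,$ let $\rho(x)=\max_k|x_k|^{1/k}.$ Then $\rho(\delta_sx)=s\rho(x),$ $\rho(x^{-1})=\rho(x)$ and $\rho(xy)\leq c(\rho(x)+\rho(y))$ \cite[Chapter 1]{FS}. Hence the weight $w=(1+\rho)^Q$ satisfies
\begin{equation}\label{weight}
    w^{-1}\in L_2(G),\qquad w(y)\leq c\,w(x)w(y^{-1}x),\qquad w(\delta_sx)\leq w(x)\quad(0<s\leq1).
\end{equation}

We take the vector fields $X_k$ to be left-invariant. The operator $-\Delta$ is then non-negative and self-adjoint on $L_2(G),$ and commutes with left translations. We use the following textbook fact, see \cite[Propositions 1.68 and 1.74]{FS} or \cite[Theorem 4.2.7]{FR}.

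\begin{proposition}
There is a real Schwartz function $h$ on $G,$ with $h(x^{-1})=h(x),$ such that
\[
    e^{t\Delta}\xi(x)=\int_Gh_t(y^{-1}x)\xi(y)\,dy,\qquad h_t=t^{-\frac Q2}\,h\circ\delta_{t^{-1/2}},\qquad t>0,\ \xi\in L_2(G).
\]
\end{proposition}

In particular $\|h_t\|_{L_2}=t^{-Q/4}\|h\|_{L_2}.$ It follows that $\ker\Delta=0$: if $\Delta\xi=0,$ then $|\xi|=|e^{t\Delta}\xi|\leq\|h_t\|_{L_2}\|\xi\|_{L_2}\to0$ as $t\to\infty.$

As in \cite[Section 6]{MSZ}, fix a bounded open set $U$ and a countable set $\Gamma\subset G$ such that the sets $\gamma U,$ $\gamma\in\Gamma,$ cover $G$ with bounded multiplicity. If $\alpha_0\geq\alpha_1\geq\cdots$ is the decreasing rearrangement of $\{\|f\|_{L_q(\gamma U)}\}_{\gamma\in\Gamma},$ we put
\[
    \|f\|_{\ell_p(L_q)}^p=\sum_{\gamma\in\Gamma}\|f\|_{L_q(\gamma U)}^p,\qquad
    \|f\|_{\ell_{p,\log}(L_q)}^p=\sum_{k\geq0}\log(k+2)\alpha_k^p.
\]
The second inequality in Theorem \ref{main}.\eqref{mc} is clear from these definitions. Constants $c$ may depend on $G,$ $\Delta,$ $U$ and the exponents. Dependence on $f$ is always indicated.

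For a bounded operator $T,$ let
\[
    \mu(t,T)=\inf\{\|T-R\|_\infty:\mathrm{rank}(R)\leq t\},\qquad n(s,T)=\#\{k\in\Itgr_{\geq0}:\mu(k,T)>s\},
\]
where $\|\cdot\|_\infty$ is the operator norm. The ideals $\Lc_r$ and $\Lc_{p,\infty}$ are defined by the complete quasi-norms
\[
    \|T\|_r^r=\sum_{k\geq0}\mu(k,T)^r,\qquad \|T\|_{p,\infty}^p=\sup_{k\geq0}\,(k+1)\mu(k,T)^p=\sup_{s>0}s^pn(s,T).
\]
Note that $n(s,T)=0$ when $\|T\|_\infty\leq s.$ We need the following standard inequalities \cite[Chapter 11]{BS87}, \cite{McCarthy}:
\begin{gather}
    n(s+s',T+T')\leq n(s,T)+n(s',T'),\qquad n(s,T)\leq s^{-r}\|T\|_r^r,\label{fan}\\
    \|TT'\|_r\leq\|T\|_a\|T'\|_b,\qquad \tfrac1r=\tfrac1a+\tfrac1b,\quad 0<a,b\leq\infty,\label{holder}\\
    \|T+T'\|_r^r\leq\|T\|_r^r+\|T'\|_r^r,\qquad 0<r\leq1.\label{triangle}
\end{gather}

\begin{remark}
The cells must be translates of $U$ on the side on which $\Delta$ is invariant. The arXiv version of \cite{MSZ} describes the $X_k$ as right-invariant and writes the cells as $\gamma U,$ but its proof uses that the translations between cells commute with $\Delta.$ For right-invariant fields one should read $U\gamma,$ and the map $x\mapsto x^{-1}$ turns that convention into ours.

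With mismatched sides, \eqref{mb} is false for non-abelian $G.$ Indeed, keep $\Delta$ left-invariant, use cells $U\gamma,$ and let $f=\chi_{Ug},$ where $g=\exp(sX)$ and $X$ is not central. As $s\to\infty,$ the norm of $f$ stays bounded and $T=M_fe^{\Delta}$ has constant Hilbert--Schmidt norm. However, $g^{-1}zg\to\infty$ for almost every $z,$ so $\|T\|_4^4=\int_U\int_Uh_2(g^{-1}y^{-1}xg)^2\,dx\,dy\to0.$ This forces $\|T\|_{p,\infty}\to\infty$ for $p<2.$
\end{remark}

\section{Singular value estimates for the heat semigroup}\label{heat_section}
The Hilbert--Schmidt norm of an integral operator is the $L_2$-norm of its kernel, so
\begin{equation}\label{hs}
    \|M_fe^{t\Delta}\|_2=t^{-\frac Q4}\|h\|_{L_2}\|f\|_{L_2},\qquad t>0.
\end{equation}
We reach smaller exponents by multiplying Hilbert--Schmidt operators.

\begin{lemma}\label{heat_lemma}
For every integer $N\geq1,$ we have
\[
    \|M_fe^{Nt\Delta}\|_{\frac2N}\leq c_Nt^{-\frac{NQ}4}\|fw^{N-1}\|_{L_2},\qquad 0<t\leq1.
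\]
\end{lemma}
\begin{proof}
The case $N=1$ is \eqref{hs}. To pass from $N$ to $N+1,$ write
\[
    M_fe^{(N+1)t\Delta}=K\cdot M_{w^{-N}}e^{Nt\Delta},
\]
where $K$ has kernel $f(x)h_t(y^{-1}x)w(y)^N.$ By \eqref{weight},
\[
    \|K\|_2\leq c\|fw^N\|_{L_2}\|h_tw^N\|_{L_2}\leq ct^{-\frac Q4}\|fw^N\|_{L_2}\|hw^N\|_{L_2},
\]
and the last norm is finite because $h$ is Schwartz. By the inductive hypothesis, the $\Lc_{2/N}$-quasi-norm of $M_{w^{-N}}e^{Nt\Delta}$ is at most $c_Nt^{-NQ/4}\|w^{-1}\|_{L_2}.$ Now apply \eqref{holder}.
\end{proof}

For the rest of the paper, given $p>0$ and $\kappa\in\{0,1\},$ we write
\[
    D=(\kappa-\Delta)^{\frac Q{2p}},\qquad P_j=\chi_{[2^j,2^{j+1})}(D),\qquad S_j=D^{-1}P_j,\qquad j\in\Itgr.
\]
The projections $P_j$ are pairwise orthogonal with sum $1,$ and $\|S_j\|_\infty\leq2^{-j}.$ If $\kappa=1,$ then $S_j=0$ for $j<0.$

\begin{lemma}\label{block_lemma}
Let $f\in L_2(G).$ For all $j\in\Itgr,$
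\begin{equation}\label{block2}
    \|M_fS_j\|_2^2\leq c\,2^{j(p-2)}\|f\|_{L_2}^2.
\end{equation}
If $f$ vanishes outside some $\gamma U,$ $j\geq0,$ and $r=\frac2N$ for an integer $N\geq1,$ then
\begin{equation}\label{blockr}
    \|M_fS_j\|_r^r\leq c\,2^{j(p-r)}\|f\|_{L_2}^r.
\end{equation}
The constants do not depend on $j$ or $\gamma.$
\end{lemma}
\begin{proof}
Define $t$ by $t^{-Q/2}=2^{jp}.$ On the range of $P_j$ we have $0\leq-t\Delta\leq2^{2p/Q}.$ Therefore
\[
    S_j=e^{Nt\Delta}R_j,\qquad \|R_j\|_\infty\leq\exp(N2^{2p/Q})\,2^{-j}.
\]
Taking $N=1$ and using \eqref{hs} gives \eqref{block2}. For \eqref{blockr}, we may conjugate by a left translation and assume that $f$ vanishes outside $U.$ Since $w$ is bounded on $U$ and $t\leq1,$ Lemma \ref{heat_lemma} gives $\|M_fe^{Nt\Delta}\|_r^r\leq c\,2^{jp}\|f\|_{L_2}^r,$ and \eqref{blockr} follows.
\end{proof}

\section{Specific Cwikel-type estimates}\label{cwikel_section}
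Let $\Dc$ be the linear span of the ranges of the $P_j.$ The operators below are first defined pointwise on this dense subspace, where every sum over $j$ is finite, and are then extended by continuity. Since $\Dc$ is a core for $D^{-1},$ passing to almost everywhere convergent subsequences shows that the extension of $M_fD^{-1}=\sum_jM_fS_j$ agrees with $\xi\mapsto fD^{-1}\xi$ on the whole domain of $D^{-1}.$

\subsection{Cwikel's splitting and the case $p>2$}

\begin{lemma}\label{splitting}
Let $f$ be a measurable function and let $E_j\subset G,$ $j\in\Itgr,$ be measurable sets such that
\[
    I:=\sum_{j\in\Itgr}2^{j(p-2)}\int_{E_j\cap\{|f|>2^j\}}|f|^2<\infty.
\]
Then $T=\sum_jM_{f\chi_{E_j}}S_j$ is bounded and $n(3,T)\leq cI.$
\end{lemma}
\begin{proof}
Let $u_j=f\chi_{E_j\cap\{|f|\leq2^j\}}$ and $v_j=f\chi_{E_j\cap\{|f|>2^j\}}.$ Then $T=A+B,$ where
\[
    A=\sum_jM_{u_j}S_j,\qquad B=\sum_jM_{v_j}S_j.
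\]
At each point $x,$ only indices with $2^j\geq|f(x)|$ contribute to $\sum_j4^{-j}|u_j(x)|^2,$ so this sum is at most $\frac43.$ By the Cauchy--Schwarz inequality in $j,$ for $\xi\in\Dc$ we have
\[
    \int_G|A\xi|^2\leq\frac43\sum_j\int_G|2^jS_j\xi|^2\leq\frac43\sum_j\|P_j\xi\|_{L_2}^2=\frac43\|\xi\|_{L_2}^2.
\]
Thus $\|A\|_\infty\leq2.$ By \eqref{block2},
\[
    \|B\|_2^2=\sum_j\|BP_j\|_2^2=\sum_j\|M_{v_j}S_j\|_2^2\leq cI.
\]
Hence \eqref{fan} gives $n(3,T)\leq n(2,A)+n(1,B)\leq cI.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.\eqref{ma}]
Take $E_j=G$ for all $j.$ Since $p>2,$
\[
    I=\int_G|f(x)|^2\sum_{2^j<|f(x)|}2^{j(p-2)}\,dx\leq c\int_G|f|^p.
\]
So $n(3,M_fD^{-1})\leq c\|f\|_{L_p}^p.$ Applied to $3f/s,$ this reads $s^pn(s,M_fD^{-1})\leq3^pc\|f\|_{L_p}^p$ for all $s>0.$ This proves the estimate, for both $\kappa=0$ and $\kappa=1.$
\end{proof}

\subsection{The case $p\leq2$}

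\begin{proof}[Proof of Theorem \ref{main}.\eqref{mb} and \eqref{mc}]
In both cases $\kappa=1,$ $q\geq2$ and $q>p.$ By H\"older's inequality on each cell, we may assume $q<\infty.$ Fix $r=\frac2N<\min\{1,p\}.$ Partition $G$ into measurable sets $U_\gamma\subset\gamma U$ and put
\[
    f_\gamma=f\chi_{U_\gamma},\qquad a_\gamma=\|f_\gamma\|_{L_q},\qquad E_j=\bigcup_{a_\gamma<2^j}U_\gamma.
\]
Indices with $a_\gamma=0$ contribute nothing and are omitted from the sums below. We have
\[
    M_fD^{-1}=L+T,\qquad L=\sum_\gamma\sum_{1\leq2^j\leq a_\gamma}M_{f_\gamma}S_j,\qquad T=\sum_jM_{f\chi_{E_j}}S_j.
\]

Since $q\geq2,$ we have $\|f_\gamma\|_{L_2}\leq ca_\gamma.$ By \eqref{triangle}, \eqref{blockr} and $r<p,$ the series for $L$ converges in $\Lc_r,$ and
\begin{equation}\label{low}
    \|L\|_r^r\leq c\sum_\gamma a_\gamma^r\sum_{2^j\leq a_\gamma}2^{j(p-r)}\leq c\sum_\gamma a_\gamma^p.
\end{equation}
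On the set $\{|f|>2^j\}$ we have $|f|^2\leq2^{j(2-q)}|f|^q.$ Since $q>p,$ the quantity $I$ of Lemma \ref{splitting} satisfies
\begin{equation}\label{high}
    I\leq\sum_\gamma a_\gamma^q\sum_{2^j>a_\gamma}2^{j(p-q)}\leq c\sum_\gamma a_\gamma^p.
\end{equation}
Consequently,
\[
    n(4,M_fD^{-1})\leq n(1,L)+n(3,T)\leq c\sum_\gamma a_\gamma^p\leq c\|f\|_{\ell_p(L_q)}^p.
\]
Applying this to $4f/s$ for every $s>0$ finishes the proof.
\end{proof}

\begin{remark}\label{orlicz}
Let $\Phi(s)=s^2\log(e+s)$ and $\|f\|_{L_\Phi}=\inf\{a>0:\int_G\Phi(|f|/a)\leq1\}.$ Then
\[
    \|M_f(1-\Delta)^{-\frac Q4}\|_{2,\infty}^2\leq c\sum_{\gamma\in\Gamma}\|f\chi_{\gamma U}\|_{L_\Phi}^2.
\]
To see this, run the preceding proof with $p=2$ and $a_\gamma=\|f_\gamma\|_{L_\Phi}.$ We have $\|f_\gamma\|_{L_2}\leq a_\gamma,$ so \eqref{low} is unchanged. At most $3\log(e+|f(x)|/a_\gamma)$ integers $j$ satisfy $a_\gamma<2^j<|f(x)|,$ so \eqref{high} becomes
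\[
    I\leq3\sum_\gamma\int_G|f_\gamma|^2\log\Big(e+\frac{|f_\gamma|}{a_\gamma}\Big)\leq3\sum_\gamma a_\gamma^2.
\]
\end{remark}

\section{Spectral asymptotic formulae}
We turn to Theorem \ref{asymptotic}. Let $\nu$ be the measure on $[0,\infty)$ with $\nu([0,\lambda])=c_G\lambda^{Q/2}.$ The semigroup law and the definition of $c_G$ give
\begin{equation}\label{laplace}
    \int_Gh_sh_t=h_{s+t}(1)=\int_0^\infty e^{-(s+t)\lambda}\,d\nu(\lambda),\qquad s,t>0.
\end{equation}

\begin{lemma}\label{szego}
Let $f\geq0$ be bounded and compactly supported, and let $g\in C_0([0,\infty))$ be real. Denote by $V_g(a)$ the $dx\,d\nu$-measure of $\{(x,\lambda):|f(x)g(\lambda)|>a\}.$ If $0<a'<a<a'',$ then every limit point of
\[
    t^{\frac Q2}n(a,M_fg(-t\Delta)),\qquad t\downarrow0,
\]
in $[0,\infty]$ lies between $V_g(a'')$ and $V_g(a').$
\end{lemma}
\begin{proof}
Put $T=M_fg(-t\Delta).$ Suppose first that $g$ belongs to the algebra $\Ac$ of finite real sums $\sum_{k\geq1}\beta_ke^{-k\lambda}.$ The convolution kernel of $g(-t\Delta)$ is then $t^{-Q/2}b\circ\delta_{t^{-1/2}},$ where $b=\sum_k\beta_kh_k.$ By \eqref{laplace} we have $\int_Gb^2=\int g^2\,d\nu,$ and so
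\begin{equation}\label{second_moment}
    t^{\frac Q2}\|T\|_2^2=\int_Gf^2\int_0^\infty g^2\,d\nu.
\end{equation}
Continuity of translations in $L_2(G)$ and dominated convergence give
\[
    t^{\frac Q2}\big\|[M_f,g(-t\Delta)]\big\|_2^2=\int_Gb(z)^2\int_G|f(y\,\delta_{\sqrt t}z)-f(y)|^2\,dy\,dz\to0,\qquad t\downarrow0.
\]

Fix $l\geq1$ and let $W=\cdots TT^*T$ be the alternating product with $l$ factors, so that $\|W\|_2^2=\Tr(|T|^{2l}).$ Moving each $M_f$ to the left expresses $W-M_f^lg(-t\Delta)^l$ as a finite sum of terms, each consisting of the above commutator between uniformly bounded operators. This difference therefore has Hilbert--Schmidt norm $o(t^{-Q/4}).$ Applying \eqref{second_moment} to $f^l$ and $g^l,$ we conclude that
\begin{equation}\label{moments}
    \lim_{t\downarrow0}t^{\frac Q2}\Tr(\varphi(|T|))=\int_0^\infty\int_G\varphi(|f(x)g(\lambda)|)\,dx\,d\nu(\lambda)
\end{equation}
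for $\varphi(s)=s^{2l},$ and hence for $\varphi(s)=s^2\psi(s^2)$ with $\psi$ a polynomial. By \eqref{second_moment}, the normalised trace and the integral are both bounded by a fixed multiple of the supremum of $|\psi|$ on $[0,\|f\|_{L_\infty}^2\|g\|_{L_\infty}^2].$ By Weierstrass's theorem, \eqref{moments} thus holds for every continuous $\varphi$ vanishing near $0.$ Choosing $\varphi$ between $\chi_{(a,\infty)}$ and $\chi_{(a',\infty)},$ and then between $\chi_{(a'',\infty)}$ and $\chi_{(a,\infty)},$ proves the lemma for $g\in\Ac.$

For general $g,$ take $\varepsilon>0$ with $a'<a-3\varepsilon$ and $a+3\varepsilon<a''.$ The Stone--Weierstrass theorem provides $\tilde g\in\Ac$ with $\|f\|_{L_\infty}\|g-\tilde g\|_{L_\infty}\leq\varepsilon.$ By \eqref{fan},
\[
    n(a+\varepsilon,M_f\tilde g(-t\Delta))\leq n(a,T)\leq n(a-\varepsilon,M_f\tilde g(-t\Delta)).
\]
The limit points therefore lie between $V_{\tilde g}(a+2\varepsilon)\geq V_g(a'')$ and $V_{\tilde g}(a-2\varepsilon)\leq V_g(a').$
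\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
The singular values depend only on $|f|,$ so let $f\geq0.$ In terms of the counting function, the assertion is that
\begin{equation}\label{counting}
    \lim_{s\downarrow0}s^pn(s,M_fD^{-1})=c_G\int_Gf^p.
\end{equation}

Assume first that $f$ is bounded and compactly supported. Fix $R>0,$ let $g_R(\lambda)=\min\{R,\lambda^{-Q/(2p)}\},$ and define $t$ by $t^{Q/2}=s^p.$ Then
\[
    s^{-1}M_fD^{-1}=M_fg_R(-t\Delta)+Y+Z,
\]
where $Y=M_f(g_R(t\kappa-t\Delta)-g_R(-t\Delta))$ and
\[
    Z=M_f\big((sD)^{-1}-R\big)_+=s^{-1}\Big(\sum_{2^j<1/(sR)}M_fS_j\Big)(1-sRD)_+.
\]
Since $g_R$ is uniformly continuous, $\|Y\|_\infty\to0$ as $s\downarrow0.$ To estimate $Z$ when $p>2,$ put $r=2$ and use \eqref{block2} and orthogonality. When $p\leq2,$ put $r=\frac2N<\min\{1,p\}$ and use \eqref{blockr} and \eqref{triangle}, covering the support of $f$ by finitely many cells. In either case $r<p$ and
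\[
    \|Z\|_r^r\leq c_fs^{-r}\sum_{2^j<1/(sR)}2^{j(p-r)}\leq c_fs^{-p}R^{r-p}.
\]
Given $0<\varepsilon<\frac13,$ we thus have $s^pn(2\varepsilon,Y+Z)\leq c_f\varepsilon^{-r}R^{r-p}$ for small $s.$ By \eqref{fan} and Lemma \ref{szego}, all limit points of $s^pn(s,M_fD^{-1})$ lie between
\[
    V_{g_R}(1+3\varepsilon)-c_f\varepsilon^{-r}R^{r-p}\quad\text{and}\quad V_{g_R}(1-3\varepsilon)+c_f\varepsilon^{-r}R^{r-p}.
\]
As $R\to\infty,$ the number $V_{g_R}(a)$ increases to
\[
    \int_G\nu\big(\{\lambda:\lambda^{Q/2}<a^{-p}f(x)^p\}\big)\,dx=c_Ga^{-p}\int_Gf^p.
\]
Letting $R\to\infty$ and then $\varepsilon\to0$ gives \eqref{counting}.

For general $f,$ let $f_l=f\chi_{\{f\leq l,\ \rho\leq l\}}.$ We may assume $q<\infty,$ so the estimates of Section \ref{cwikel_section} and dominated convergence give $\|M_{f-f_l}D^{-1}\|_{p,\infty}\to0.$ Moreover,
\[
    n(s,M_{f_l}D^{-1})\leq n(s,M_fD^{-1})\leq n((1-\varepsilon)s,M_{f_l}D^{-1})+(\varepsilon s)^{-p}\|M_{f-f_l}D^{-1}\|_{p,\infty}^p.
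\]
Multiply by $s^p$ and let $s\to0,$ then $l\to\infty,$ and finally $\varepsilon\to0.$ Since $\int_Gf_l^p$ increases to $\int_Gf^p,$ this proves \eqref{counting}.
\end{proof}

\end{document}
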